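\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\mm}{\mathfrak m}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\gr}[1]{{\langle #1\rangle}}

\title{A sharp hyperplane restriction theorem and reductions over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caviglia proved that the linear forms violating Green's hyperplane restriction bound lie in finitely many proper linear subspaces. We determine how many subspaces are needed: for algebras of dimension $c$ in degree $d$ over a field $K$, the optimal number is $\min\{c-c_{\gr d},|K|+1\}$. We also show that Green's bound is satisfied by most linear forms over any finite field with at least $4d^2$ elements, whatever the size of the algebra. As an application of these methods, the Eakin-Sathaye theorem for the $d$-th power of an ideal holds when the residue field has at least $d+\sqrt d+4$ elements. Both statements fail over fields with fewer than $d$ elements.
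\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a standard graded algebra over a field $K$, and let $c$ be the dimension of $R_d$. When $K$ is infinite, a theorem of Green \cite{Gr} says that a general linear form $l$ satisfies $\dim_K(R/lR)_d\le c_{\gr d}$, where $c_{\gr d}$ is read off the Macaulay representation of $c$. This inequality underlies the usual proofs of the theorems of Macaulay and Gotzmann on Hilbert functions (see \cite{BH}, Sections 4.2 and 4.3). We call a linear form \emph{exceptional} if it violates the inequality.

Caviglia \cite{Ca2} discovered that the exceptional forms are contained in a finite union of proper linear subspaces of $R_1$. His proof shows that each irreducible component of the exceptional locus is degenerate, and it gives no estimate for the number of subspaces. Over a finite field the statement carries no information, since $R_1$ itself is such a union.

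Our main result, Theorem \ref{MAIN}, gives the exact number. The exceptional forms always lie in $c-c_{\gr d}$ hyperplanes. For every $K$, $c$ and $d$, the minimum of this number and the trivial bound $|K|+1$ is best possible. We deduce this from Theorem \ref{levels}, which treats every level set of the function $\dim_K(R/lR)_d$ above Green's bound. The proof uses the exact sequence and the numerical inequality of Green's argument, as \cite{Ca2} does. The difference is that no form is chosen generically: the induction is run through an exceptional form, selected so that the quotient by it is as small as possible.

For fixed $d\ge2$ the number $c-c_{\gr d}$ is unbounded. It is therefore not clear that a given finite field can serve for all algebras at once, even in a fixed degree. In Section \ref{finite} we prove that it can. If $K$ has $q\ge 4d^2$ elements, the proportion of exceptional forms is at most $d/q+4d^3/q^2$ (Theorem \ref{FINITE}), and the term $d/q$ cannot be improved. To our knowledge, no sufficient condition on $q$ in terms of $d$ alone was known.

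The last section concerns reductions of ideals, in the sense of Northcott and Rees \cite{NR}. Let $I$ be an ideal of a local ring with infinite residue field. Eakin and Sathaye \cite{ES} proved that if $I^d$ has fewer than $\binom{d+p}{p}$ generators, then $I^d=(h_1,\dots,h_p)I^{d-1}$ for suitable $h_j\in I$. A proof based on Green's theorem is in \cite{Ca1}, and variations can be found in \cite{O}, \cite{GRV} and \cite{Ca2}. Over a finite residue field, reductions with few generators may fail to exist, as the work of Fouli and Olberding \cite{FO} shows. We prove in Theorem \ref{ES} that $d+\sqrt d+4$ elements in the residue field are enough, for every $p$. At least $d$ are necessary, so this threshold is asymptotically optimal.

We expect that $|K|\ge d$ is the exact condition both for Green's theorem and for the Eakin-Sathaye theorem. We prove this when $d\le2$, and for principal reductions in every degree, but not in general; see Remark \ref{open}.

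\section{A Sharp Hyperplane Restriction Theorem}\label{sharp}

Throughout, a standard graded algebra is a quotient of a polynomial ring $K[X_1,\dots,X_n]$ by a homogeneous ideal, and the zero ring is allowed. A hyperplane is a linear subspace of codimension one. We set $\binom ab=0$ when $a<b$.

For $d\ge1$, every integer $c\ge0$ has a unique \emph{$d$-th Macaulay representation}
\[
c=\binom{k_d}{d}+\dots+\binom{k_1}{1},\qquad k_d>\dots>k_1\ge0,
\]
and integers are ordered as their sequences $(k_d,\dots,k_1)$ are ordered lexicographically (see \cite{BH}, Section 4.2). One defines
\[
c_{\gr d}=\binom{k_d-1}{d}+\dots+\binom{k_1-1}{1}.
\]
Thus $c_{\gr d}<c$ for $c>0$, with $c_{\gr1}=c-1$, and $c_{\gr d}=0$ for $c\le d$.

\begin{definition}
For a linear form $l$ of a standard graded algebra $R$ we write $h_d(R,l)=\dim_K(R/lR)_d$. We say that $l$ is \emph{exceptional} for $R$ in degree $d$ if $h_d(R,l)>(\dim_KR_d)_{\gr d}$.
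\end{definition}

In this language the result to be sharpened reads as follows.

\begin{theorem*}[Caviglia \cite{Ca2}]
The forms that are exceptional for $R$ in degree $d$ are contained in a finite union of proper linear subspaces of $R_1$.
\end{theorem*}

Green's theorem has also been extended in other directions: to general forms of higher degree by Herzog and Popescu \cite{HP} and Gasharov \cite{Ga}, to Koszul homology by Conca \cite{Co}, and to modules by Greco \cite{Gre}. These results concern general forms over infinite fields. Green's theorem itself, applied over the algebraic closure, shows that the exceptional forms lie on a hypersurface of degree $c-c_{\gr d}$, where $c=\dim_KR_d>0$. This hypersurface is defined by a non-zero minor of the multiplication map $R_{d-1}\to R_d$. We shall see that a union of hyperplanes of the same degree does the job.

We need two lemmas. The first is the numerical part of Green's proof (compare \cite{Gr} and \cite{Ca2}); we include the argument for completeness.

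\begin{lemma}\label{numerical}
\
\begin{enumerate}
\item If $c<c'$, then $c_{\gr d}\le c'_{\gr d}$. The inequality is strict if every non-zero term $\binom{k'_i}{i}$ in the $d$-th Macaulay representation of $c'$ has $k'_i>i$.
\item If $d\ge2$ and $c_{\gr d}<a\le c$, then $a_{\gr d}+(c-a)_{\gr{d-1}}<a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $k_i$ and $k_i'$ be the coefficients of $c$ and $c'$, and let $j$ be the largest index at which they differ. Then $k_j'\ge j$, and $k_i\le k'_j-1-j+i$ for $i\le j$. If $k'_j=j$, the terms of $c$ with $i\le j$ vanish, and $c_{\gr d}\le c'_{\gr d}$. If $k_j'>j$, then
\[
\sum_{i=1}^j\binom{k_i-1}{i}\le\sum_{i=1}^j\binom{k'_j-2-j+i}{i}=\binom{k'_j-1}{j}-1,
\]
so $c_{\gr d}<c'_{\gr d}$.

(2) Write $a=\sum_{i=e}^d\binom{k_i}{i}$, omitting the zero terms, so that $k_e\ge e\ge1$. The integer $a^+=\sum_{i=e}^d\binom{k_i+1}{i}$ satisfies $(a^+)_{\gr d}=a>c_{\gr d}$. By (1) we have $c<a^+$, that is,
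\[
c-a<b,\qquad\text{where }b=\sum_{i=e}^d\binom{k_i}{i-1}.
\]
Note that $a-a_{\gr d}=\sum_{i=e}^d\binom{k_i-1}{i-1}$. If $e\ge2$, the displayed sum is the $(d-1)$-th Macaulay representation of $b$, and the strict case of (1) gives $(c-a)_{\gr{d-1}}<b_{\gr{d-1}}=a-a_{\gr d}$. If $e=1$, then $b-1=\sum_{i=2}^d\binom{k_i}{i-1}$, and $(c-a)_{\gr{d-1}}\le(b-1)_{\gr{d-1}}=a-a_{\gr d}-1$.
\end{proof}

A linear form of $R$ will also be regarded as a linear form of any graded quotient $\bar R$ of $R$. Since $R_1\to\bar R_1$ is surjective, hyperplanes pull back to hyperplanes.

\begin{lemma}\label{split}
Let $y\in R_1$ and $d\ge1$, and set $R'=R/yR$ and $R''=R/(0:y)$. Then:
\begin{enumerate}
\item $\dim_KR_d=\dim_KR'_d+\dim_KR''_{d-1}$;
\item $h_d(R,l)\le h_d(R',l)+h_{d-1}(R'',l)$ for every $l\in R_1$;
\item $\dim_K y(R/J)_{d-1}\le\dim_K(R''/JR'')_{d-1}$ for every homogeneous ideal $J$ of $R$.
\end{enumerate}
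\end{lemma}

\begin{proof}
The sequence $0\to R''(-1)\xrightarrow{\,y\,}R\to R'\to0$ is exact, which gives (1). Tensoring it with $R/J$ yields the exact sequence
\[
(R''/JR'')(-1)\xrightarrow{\,y\,}R/J\to R'/JR'\to0.
\]
This gives (3), and also (2) on taking $J=lR$.
\end{proof}

The next statement is the technical core of the section. The extra parameter $t$ is what allows the induction to close without loss.

\begin{theorem}\label{levels}
Let $R$ be a standard graded algebra over any field, let $d\ge1$, and set $c=\dim_KR_d$. For every integer $t$ with $c_{\gr d}<t\le c$, the set
\[
B_t=\{l\in R_1: h_d(R,l)\ge t\}
\]
is contained in a union of at most $c-t+1$ hyperplanes of $R_1$.
\end{theorem}

\begin{proof}
We use induction on $d$ and, for fixed $d$, on $c$. The set $B_t$ contains $0$, so we can choose $y\in B_t$ for which $a=h_d(R,y)$ is minimal. Then $t\le a\le c$ and $B_t=B_a$. It is enough to cover $B_a$ by $c-a+1$ hyperplanes.

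If $a=c$, then $B_a=\{l: lR_{d-1}=0\}$. This is a linear subspace, and it is proper because $R_1R_{d-1}=R_d\ne0$. One hyperplane suffices. This case always occurs when $d=1$, since then $t=c$.

Assume now that $d\ge2$ and $b=c-a>0$. With the notation of Lemma \ref{split} we have $\dim_KR'_d=a<c$ and $\dim_KR''_{d-1}=b$. Set
\[
t'=a-b_{\gr{d-1}},\qquad t''=b_{\gr{d-1}}+1.
\]
Clearly $b_{\gr{d-1}}<t''\le b$, and Lemma \ref{numerical}(2) gives $a_{\gr d}<t'\le a$. By induction the sets
\[
B'=\{l\in R_1:h_d(R',l)\ge t'\},\qquad B''=\{l\in R_1:h_{d-1}(R'',l)\ge t''\}
\]
are covered by at most $a-t'+1$ and $b-t''+1$ hyperplanes, respectively. If $l\notin B'\cup B''$, then Lemma \ref{split}(2) gives
\[
h_d(R,l)\le(t'-1)+(t''-1)=a-1.
\]
Hence $B_a\subseteq B'\cup B''$. The number of hyperplanes used is at most $(a-t'+1)+(b-t''+1)=c-a+1$.
\end{proof}

By iterating we can restrict to several linear forms, all taken from a prescribed set.

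\begin{corollary}\label{several}
Let $c=\dim_KR_d=\sum_{i=1}^d\binom{k_i}{i}>0$, and let $\mathcal S\subseteq R_1$ be a set that is not contained in a union of $c-c_{\gr d}$ hyperplanes. Then for every $p$ there are $l_1,\dots,l_p\in\mathcal S$ such that
\[
\dim_K(R/(l_1,\dots,l_p))_d\le\binom{k_d-p}{d}+\dots+\binom{k_1-p}{1}.
\]
\end{corollary}

\begin{proof}
Set $c_j=\sum_i\binom{k_i-j}{i}$. Then $c_{j+1}=(c_j)_{\gr d}$, and $c_j-c_{j+1}\le c-c_{\gr d}$ term by term. Suppose that $\bar R=R/(l_1,\dots,l_j)$ has dimension $\bar c\le c_j$ in degree $d$, and put $t=c_{j+1}+1$. If $\bar c<t$, any $l_{j+1}\in\mathcal S$ will do. Otherwise $\bar c_{\gr d}<t\le\bar c$ by Lemma \ref{numerical}(1). By Theorem \ref{levels}, the forms with $h_d(\bar R,l)\ge t$ lie in at most $\bar c-t+1\le c-c_{\gr d}$ hyperplanes. We choose $l_{j+1}\in\mathcal S$ outside them.
\end{proof}

The corollary applies to an irreducible variety spanning $R_1$, which is the situation studied in \cite{Ca2}. It also applies to finite sets: if $n=\dim_KR_1$, one can take any $(c-c_{\gr d})(n-1)+1$ forms, every $n$ of which are linearly independent.

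\begin{example}\label{points}
Let $d\ge2$ and $R=K[X_1,\dots,X_c]/(X_iX_j:i\ne j)$. Then $\dim_KR_d=c$, and $h_d(R,l)$ is the number of zero coefficients of $l$. We claim that, for $1\le t\le c$, the set $B_t$ is not covered by $m$ proper subspaces $L_1,\dots,L_m$ if $m\le c-t$ and $m\le|K|$.

This is clear for $m=0$. Otherwise choose, for each $j$, a variable outside $L_j$, and let $E$ be the span of the chosen variables. There are at most $c-t$ of them, so $E\subseteq B_t$. Each $L_j\cap E$ is a proper subspace of $E$. Since a vector space is not the union of $m$ proper subspaces when $m\le|K|$, the claim follows.
\end{example}

We can now state the main result. If $K$ is infinite, the minimum in it is $c-c_{\gr d}$.

\begin{theorem}[Sharp Hyperplane Restriction]\label{MAIN}
Let $K$ be a field, let $c$ and $d$ be positive integers, and set
\[
m=\min\{c-c_{\gr d},\ |K|+1\}.
\]
For every standard graded $K$-algebra $R$ with $\dim_KR_d=c$ there are hyperplanes $L_1,\dots,L_m$ of $R_1$, not necessarily distinct, such that
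\[
\dim_K(R/lR)_d\le c_{\gr d}\qquad\text{for all } l\notin L_1\cup\dots\cup L_m.
\]
For every $K$, $c$ and $d$ there is such an algebra for which fewer than $m$ proper subspaces do not suffice.
\end{theorem}

\begin{proof}
Theorem \ref{levels} with $t=c_{\gr d}+1$ provides $c-c_{\gr d}$ hyperplanes. If $|K|+1<c-c_{\gr d}$, then $\dim_KR_1\ge2$, and $R_1$ is the union of the $|K|+1$ hyperplanes through a subspace of codimension two. For $d\ge2$ the last assertion is Example \ref{points} with $t=c_{\gr d}+1$. For $d=1$ we have $m=1$, and the zero form is exceptional.
\end{proof}

\section{Hyperplane Restriction over Finite Fields}\label{finite}

In this section $K=\FF_q$. Theorem \ref{MAIN} produces a non-exceptional form when $q\ge c-c_{\gr d}$. We now look for conditions that do not involve $c$. The next example shows what can be hoped for.

\begin{example}\label{binary}
Let $R=K[X,Y]/(F)$, where $F$ is a form of degree $d\ge2$. Then $c=d$ and $c_{\gr d}=0$, and a non-zero linear form is exceptional exactly when it divides $F$. If $d>q$ and $F$ is a multiple of $X^qY-XY^q$, every linear form is exceptional. If $d\le q$ and $F$ is a product of $d$ pairwise non-proportional linear forms, the proportion of exceptional forms is $d/q-(d-1)/q^2$.
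\end{example}

In low degree no assumption on the field is needed.

\begin{proposition}\label{quadrics}
For $d\le2$, the hyperplanes in Theorem \ref{levels} can be chosen with linearly independent equations. In particular, over any field some linear form is not exceptional in degree $d$.
\end{proposition}

\begin{proof}
We follow the proof of Theorem \ref{levels}. There is nothing to add when $a=c$, so let $d=2$ and $b>0$. Then $t''=b$, and $B''=(0:y)_1$ is a subspace of codimension $b$. By induction $B'$ is covered by the kernels of independent functionals $\varphi_1,\dots,\varphi_m$, with $1\le m\le a-t'+1=b$.

If some functional vanishing on $B''$ is outside the span of the $\varphi_i$, we add it to the list. Otherwise the $b$-dimensional space of functionals vanishing on $B''$ equals that span. Then $B''\subseteq\ker\varphi_1$ and nothing has to be added. For the last assertion, take a form on which all the functionals have value $1$.
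\end{proof}

For general $d$ we estimate the density of the exceptional set. All probabilities refer to independent, uniformly distributed linear forms; the image of such a form in a quotient of $R$ is again uniformly distributed. The additional tool is the standard second moment method, based on the pairwise independence of the points of a random line.

\begin{lemma}\label{pencil}
Let $V$ be a finite-dimensional $\FF_q$-vector space, and let $B\subseteq V$ be a set of density $\delta$ that is stable under non-zero scalars. For each $l\in B$ let $M_l\subseteq V$ be a set of density at most $\theta$ with $M_l+\FF_ql=M_l$. Then
\[
\Pr(l\in B,\ y\in B,\ y\in M_l)\le2\delta^2\theta+\frac{\delta}{q}.
\]
\end{lemma}

\begin{proof}
Consider the $q+1$ vectors $l$ and $y+\lambda l$, for $\lambda\in\FF_q$, and let $\phi=\phi(l,y)$ be the proportion of them that lie in $B$. These vectors are uniformly distributed and pairwise independent. Hence $\EE(\phi)=\delta$ and $\EE\big((\phi-\delta)^2\big)\le\delta/q$.

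Let $\mathcal E$ be the event that $l\in B$ and $y\in M_l$, so that $\Pr(\mathcal E)\le\delta\theta$. The substitution $(l,y)\mapsto(l,y+\lambda l)$ preserves both the distribution and the event $\mathcal E$. Averaging over $\lambda$, we get
\[
\Pr(\mathcal E\text{ and }y\in B)=\EE(1_{\mathcal E}\,\psi),
\]
where $\psi$ is the proportion of the $q$ vectors $y+\lambda l$ that lie in $B$. On $\mathcal E$ we have $l\in B$, and so $\psi\le\phi$. Writing $x_+=\max\{x,0\}$, we obtain
\[
\Pr(\mathcal E\text{ and }y\in B)\le2\delta\Pr(\mathcal E)+\EE\big(1_B(l)\,(\phi-2\delta)_+\big).
\]
The function $\phi$ and the distribution of $(l,y)$ are invariant under $GL_2(\FF_q)$. In the last expectation we may therefore replace $1_B(l)$ by $1_B(y+\lambda l)$ for any $\lambda$, and hence by the average $\phi$. Finally $\phi\,(\phi-2\delta)_+\le(\phi-\delta)^2$, so this expectation is at most $\delta/q$.
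\end{proof}

\begin{theorem}\label{FINITE}
Let $d\ge1$ and let $R$ be a standard graded algebra over $\FF_q$, where $q\ge4d^2$. The proportion of linear forms that are exceptional for $R$ in degree $d$ is at most
\[
\frac dq+\frac{4d^3}{q^2}\le\frac{2d}{q}.
\]
In particular, some $l\in R_1$ satisfies $\dim_K(R/lR)_d\le(\dim_KR_d)_{\gr d}$.
\end{theorem}

\begin{proof}
Set $\theta_1=1/q$ and $\theta_j=j/q+4j^3/q^2$ for $j\ge2$. For $d\ge2$ we have $\theta_d\le2d/q\le1/4$ and
\begin{equation}\label{theta}
\theta_d-\theta_{d-1}-\frac1q\ge\frac{8d^2}{q^2}\ge2\theta_d^2.
\end{equation}
The first inequality in \eqref{theta} is an equality for $d=2$, and for $d\ge3$ it amounts to $d^2-3d+1\ge0$.

Let $B$ be the set of exceptional forms and let $\delta$ be its density. We prove that $\delta\le\theta_d$ by induction on $d$ and, for fixed $d$, on $c=\dim_KR_d$. If $c=0$, then $B$ is empty. Otherwise $0\in B$, so $\delta>0$; set $t=c_{\gr d}+1\le c$. If $t=c$, as is the case when $d=1$, then $B$ lies in a hyperplane by Theorem \ref{levels}, and $\delta\le1/q$. So assume that $d\ge2$ and $t<c$.

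For each $l\in B$, by adding forms of degree $d$ to $lR$, choose a homogeneous ideal $J_l$ containing $l$ with $\dim_K(R/J_l)_d=t$. Let $M_l\subseteq R_1$ be the set of forms that are exceptional for $R/J_l$ in degree $d$. It satisfies $M_l+Kl=M_l$, and it has density at most $\theta_d$ by induction on $c$. Lemma \ref{pencil} gives
\begin{equation}\label{marked}
\Pr(l\in B,\ y\in B,\ y\in M_l)\le2\delta^2\theta_d+\delta/q.
\end{equation}

Now fix $y\in B$ and set $R''=R/(0:y)$. By Lemma \ref{split}(1) we have $\dim_KR''_{d-1}\le c-t$. Let $l\in B$ be such that $y\notin M_l$. Then $\dim_Ky(R/J_l)_{d-1}\ge t-t_{\gr d}$. By Lemma \ref{split}(3) and Lemma \ref{numerical},
\[
h_{d-1}(R'',l)\ge\dim_K(R''/J_lR'')_{d-1}\ge t-t_{\gr d}>(c-t)_{\gr{d-1}}\ge(\dim_KR''_{d-1})_{\gr{d-1}}.
\]
Thus $l$ is exceptional for $R''$ in degree $d-1$. By induction on $d$ such forms have density at most $\theta_{d-1}$, and therefore
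\begin{equation}\label{unmarked}
\Pr(l\in B,\ y\in B,\ y\notin M_l)\le\delta\theta_{d-1}.
\end{equation}
The left-hand sides of \eqref{marked} and \eqref{unmarked} add up to $\delta^2$. Dividing by $\delta$ and using \eqref{theta}, we find
\[
\delta(1-2\theta_d)\le\theta_{d-1}+1/q\le\theta_d(1-2\theta_d).
\]
Since $\theta_d<1/2$, it follows that $\delta\le\theta_d$.
\end{proof}

By Example \ref{binary}, for fixed $d$ the largest possible proportion of exceptional forms is thus $d/q+O(q^{-2})$.

\section{The Eakin-Sathaye Theorem over Finite Residue Fields}

Iterating Theorem \ref{FINITE} would give the Eakin-Sathaye theorem for residue fields with at least $4d^2$ elements. We obtain a much better threshold by choosing the $p$ linear forms together.

\begin{proposition}\label{tuples}
Let $d\ge0$ and $p\ge1$, and let $R$ be a standard graded algebra over $K=\FF_q$ with $\dim_KR_d<\binom{d+p}{p}$. Set $N_i=1+q+\dots+q^{i-1}$. Then
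\[
\Pr\big((R/(l_1,\dots,l_p))_d\ne0\big)\le\eta(d,p),\qquad\text{where }\ \eta(d,p)=\frac dq+\sum_{i=2}^p\frac1{\sqrt{N_i}}.
\]
\end{proposition}

\begin{proof}
We use induction on $d+p$. If $d=0$, then $R=0$. If $p=1$ and $d\ge1$, then $c=\dim_KR_d\le d$ and $c_{\gr d}=0$. By Theorem \ref{levels}, the forms with $h_d(R,l)>0$ lie in at most $d$ hyperplanes, which gives the bound $d/q$.

Let $d\ge1$ and $p\ge2$, and write $N=N_p$ and $\mathbf l=(l_1,\dots,l_p)$. Let $f(\mathbf l)$ be the indicator function of the event in question, and let $\delta=\EE(f)$. Suppose, by contradiction, that $\delta>\eta(d,p)$.

For $y\in R_1$ let $g(y)$ be the expectation of $f(y,l_2,\dots,l_p)$. The function $g$ has mean $\delta$; we first bound its variance $\sigma^2$. Choose a representative $a\in K^p$ for each of the $N$ points of $\mathbb P^{p-1}(K)$, and set
\[
l_a=\sum_ia_il_i,\qquad G=\sum_a\big(g(l_a)-\delta\big).
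\]
The forms $l_a$ are uniformly distributed and pairwise independent, so $\EE(G^2)=N\sigma^2$. Since $f$ is invariant under $GL_p(K)$, its conditional expectation given $l_a$ is $g(l_a)$. Hence $\EE((f-\delta)G)=N\sigma^2$ as well. The Cauchy-Schwarz inequality now gives $N\sigma^2\le\delta(1-\delta)$.

Let $Y=\{y\in R_1:g(y)>\eta(d,p-1)\}$. For $y\notin Y$ we have $\delta-g(y)>1/\sqrt N$. By Chebyshev's inequality the complement of $Y$ has density at most $N\sigma^2\le1-\delta$. So $Y$ has density at least $\delta$.

Next, for $y\in R_1$ set
\[
\kappa(y)=\Pr\big(f(\mathbf l)=1\text{ and }y(R/(\mathbf l))_{d-1}=0\big).
\]
When $f(\mathbf l)=1$, the forms $y$ with $y(R/(\mathbf l))_{d-1}=0$ make up a proper subspace of $R_1$. Therefore $\EE(\kappa)\le\delta/q$, and there exists $y\in Y$ with $\kappa(y)\le1/q$. Fix such a form, and let $R'=R/yR$ and $R''=R/(0:y)$.

Since $g(y)>\eta(d,p-1)$, the inductive hypothesis for $R'$ forces $\dim_KR'_d\ge\binom{d+p-1}{p-1}$. By Lemma \ref{split}(1), $\dim_KR''_{d-1}<\binom{d-1+p}{p}$, so the inductive hypothesis applies to $R''$ in degree $d-1$. By Lemma \ref{split}(3), if $y(R/(\mathbf l))_{d-1}\ne0$ then $(R''/(\mathbf l))_{d-1}\neq0$. We conclude that
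\[
\delta\le\kappa(y)+\eta(d-1,p)\le\frac1q+\eta(d-1,p)=\eta(d,p),
\]
a contradiction.
\end{proof}

We write $v(I)$ for the minimal number of generators of an ideal $I$.

\begin{theorem}\label{ES}
Let $(A,\mm)$ be a Noetherian local ring with residue field $K$, and let $I\subseteq\mm$ be an ideal. Let $d$ and $p$ be positive integers with $v(I^d)<\binom{d+p}{p}$. Then there are $h_1,\dots,h_p\in I$ with
\[
I^d=(h_1,\dots,h_p)I^{d-1}
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $|K|\ge d+\sqrt d+4$;
\item[(b)] $p=1$ and $|K|\ge d$;
\item[(c)] $d\le2$, with no assumption on $K$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(d)] if $I=I_1\cdots I_s$ and $|K|>v(I^d)$, then such elements exist, and each of them can be chosen of the form $a_1\cdots a_s$ with $a_i\in I_i$.
\end{itemize}
\end{theorem}

\begin{proof}
As in \cite{Ca1}, we pass to the fiber cone $R=\bigoplus_{i\ge0}I^i/\mm I^i$. It is a standard graded $K$-algebra with $c=\dim_KR_d=v(I^d)$, and we may assume that $c>0$. By Nakayama's lemma it suffices to find $l_1,\dots,l_p\in R_1$, of the required form in case (d), such that $(R/(l_1,\dots,l_p))_d=0$.

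By the strict case of Lemma \ref{numerical}(1), if $j\ge1$ and $u<\binom{d+j}{d}$, then $u_{\gr d}<\binom{d+j-1}{d}$. So $p$ successive restrictions, each satisfying Green's bound, reduce the dimension in degree $d$ to zero. In particular the right-hand side in Corollary \ref{several} vanishes. This settles the case of infinite $K$ in (a), taking $\mathcal S=R_1$. It also gives (b), because $R_1$ is not a union of $c\le d\le|K|$ hyperplanes. Part (c) follows in the same way from Proposition \ref{quadrics}.

For (d), let $\mathcal S$ be the image of the multilinear map $\prod_iI_i/\mm I_i\to R_1$ given by multiplication. It spans $R_1$, so every non-zero functional on $R_1$ pulls back to a non-zero multilinear form. A product of at most $c$ such forms has degree at most $c<|K|$ in each variable, and so it does not vanish at every $K$-point. Hence $\mathcal S$ is not covered by $c$ hyperplanes, and Corollary \ref{several} applies.

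It remains to prove (a) for $K=\FF_q$. Since $N_i>q^{i-1}$ for $i\ge2$, and $q\ge4$, we have
\[
\eta(d,p)<\frac dq+\frac1{\sqrt q-1}\le\frac{d+\sqrt q+2}{q}.
\]
The function $x-\sqrt x$ is increasing for $x\ge1$. Its value at $x=d+\sqrt d+4$ is at least $d+2$, because $x\le(\sqrt d+2)^2$. Thus $d+\sqrt q+2\le q$, so $\eta(d,p)<1$. Proposition \ref{tuples} provides the required forms.
\end{proof}

For infinite $K$, part (d) is due to O'Carroll \cite{O}. For a classical antecedent of (c) with $p=1$, see \cite[Theorem 3.4]{SV}. The following example, which extends \cite[Example 8.3.2]{HuSw}, shows that (b) is sharp and that the leading term in (a) is optimal for every $p$.

\begin{example}
Let $K=\FF_q$ with $q<d$, let $F=(X_0^qX_1-X_0X_1^q)X_0^{d-q-1}$, and let $A=K[[X_0,\dots,X_p]]/(F)$ and $I=\mm$. The fiber cone is $R=K[X_0,\dots,X_p]/(F)$, so $v(I^d)=\binom{d+p}{p}-1$. Any $p$ linear forms have a common zero in $\mathbb P^p(K)$, and $F$ vanishes there. Hence $R/(l_1,\dots,l_p)$ is non-zero in every degree, and $I$ has no reduction generated by $p$ elements.
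\end{example}

\begin{remark}\label{open}
We do not know whether $q\ge d$ always guarantees a non-exceptional form in degree $d$. A positive answer would be optimal by Example \ref{binary}, and it would allow the condition $|K|\ge d$ in Theorem \ref{ES}(a). The condition $q\ge4d^2$ enters our proof through the term $2\delta^2\theta_d$ in \eqref{marked}, which is incurred once in each degree.

When $q=d$ there may be only one non-exceptional form up to scalars. Let $R=\FF_q[X,Y,Z]/(F,G)$, with $F=X^q-XZ^{q-1}$ and $G=Y^q-YZ^{q-1}$. Then $c=\binom{q+2}{2}-2$ and $c_{\gr q}=q-1$. A form $l=\alpha X+\beta Y+\gamma Z$ with $(\alpha,\beta)\ne(0,0)$ divides $\alpha F+\beta G$, so $h_q(R,l)\ge q$. On the other hand, $h_q(R,Z)=q-1$.
\end{remark}

\end{document}
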